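\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ft}{\mathcal{F}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\supp}{supp}

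\subjclass[2020]{41A65, 46B15, 46B03, 46M18}
\keywords{Thresholding greedy algorithm, quasi-greedy basis, truncation quasi-greedy basis, bidemocratic basis, twisted Hilbert space}

\begin{document}

\title[Spaces without quasi-greedy bases]{A Banach space with a truncation quasi-greedy basis but no quasi-greedy basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a twisted Hilbert space that has a bidemocratic, hence truncation quasi-greedy, Schauder basis and no quasi-greedy basis. We also characterize the spaces of nontrivial type that have a truncation quasi-greedy basis, and show that all of them have a bidemocratic one. The Kalton--Peck space turns out to have no nearly unconditional basis.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Konyagin and Temlyakov \cite{KT} proved that the Thresholding Greedy Algorithm (TGA) is optimal up to a constant exactly for the unconditional democratic bases, and Wojtaszczyk \cite{Woj} proved that it converges exactly for the quasi-greedy ones. In an approximation problem the space is given and the basis is ours to choose, so one wants to know which spaces have bases of these kinds. The basic results for quasi-greedy bases are due to Dilworth, Kalton and Kutzarova \cite{DKK}. A space with a Schauder basis has a quasi-greedy basis as soon as it has a complemented subspace with a symmetric basis and finite cotype. On the other hand, $c_0$ is the only space with a quasi-greedy basis whose dual is a GT space.

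Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite{AABBL} studied the larger class of truncation quasi-greedy bases. They showed that these bases are nearly unconditional in the sense of Elton, and that the theorem about $c_0$ remains true for them. They also asked how the new class is related to the older ones, and how common its members are in Banach spaces. For individual bases the relations are now understood. A truncation quasi-greedy basis need not be quasi-greedy \cite{BBG}, even if it is bidemocratic \cite{AABBL2} and the space is a Hilbert space \cite{AAB2}, and a nearly unconditional basis need not be truncation quasi-greedy \cite{AAB3}. These examples, however, do not exclude that a change of basis repairs the defect. Two questions remain. Does a space with a truncation quasi-greedy basis always have a quasi-greedy one? And which spaces have a truncation quasi-greedy basis?

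Our main result, Theorem~\ref{thm:main}, answers the first question in the negative. There is a space $\XX$, with a subspace $\KK$ such that both $\KK$ and $\XX/\KK$ are isomorphic to $\ell_2$, which has a bidemocratic Schauder basis and no quasi-greedy basis, whether Schauder or not. No complemented subspace of $\XX$ has a quasi-greedy basis either. Theorem~\ref{thm:type} answers the second question for separable spaces of nontrivial type. There, a truncation quasi-greedy basis exists if and only if one sequence of vectors and one sequence of functionals satisfy two dual upper estimates, and in that case a bidemocratic Markushevich basis exists. No approximation property is needed. At the other extreme, the Kalton--Peck space does not even have a nearly unconditional basis (Theorem~\ref{thm:KP}).

The space $\XX$ is built by the method of Kalton and Peck \cite{KP}, with the rank function entering as in Kalton's centralizers \cite{Kal88}. The twisting is chosen so that the coordinate functionals of any nearly unconditional basis almost vanish on $\KK$. Thresholding then erases $\KK$, and a quasi-greedy basis would give a linear lifting from $\XX/\KK$ to $\XX$ on far-out finite sets. No such lifting exists, although one sequence does lift on all vectors with coefficients of constant modulus. That sequence is enough to produce a bidemocratic basis, by spreading the rest of the space over long blocks of it. The idea of spreading goes back to Olevskii's matrices and their use in \cite{OP,Woj,DKK}.

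\section{Preliminaries on terminology and background}\noindent
Scalars are real. Banach spaces and their complemented subspaces are infinite-dimensional unless it is clear otherwise. We refer to \cite{AK} for type, cotype and spreading models.

As in \cite{AABBL}, a \emph{basis} of $\XX$ is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense span that has a bounded sequence $\XB^*=(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. It is a \emph{Markushevich basis} if $\XB^*$ separates points. Our nonexistence results concern all bases in this wide sense. The coefficient transform $\Ft(f)=(\xx_n^*(f))_{n=1}^\infty$ is bounded from $\XX$ into $c_0$. For a finite set $A$ and signs $\varepsilon=(\varepsilon_n)$ we write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad \Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n,
\]
and $\varepsilon(f)$ denotes the sequence of signs of $\Ft(f)$.

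A finite set $A$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in A$ and $k\notin A$. Let $\norm{\GG_m}$ be the supremum of $\norm{S_A(f)}$ over all $f$ in the unit ball and all greedy sets $A$ of $f$ of cardinality $m$. The basis is called
\begin{itemize}[leftmargin=*]
\item \emph{quasi-greedy} if $\sup_m\norm{\GG_m}<\infty$;
\item \emph{truncation quasi-greedy} if $\min_{n\in A}|\xx_n^*(f)|\,\norm{\Ind_{\varepsilon(f),A}}\lesssim\norm{f}$ for all $f$ and all greedy sets $A$ of $f$;
\item \emph{nearly unconditional} if for each $0<\tau<1$ there is $\phi(\tau)$ such that $\norm{S_A(f)}\le\phi(\tau)\norm{f}$ whenever $\norm{\Ft(f)}_\infty\le1$ and $|\xx_n^*(f)|\ge\tau$ for all $n\in A$.
\end{itemize}
The \emph{fundamental function} of $\XB$ is
\[
\varphi[\XB](m)=\sup\{\norm{\Ind_{\varepsilon,A}}\colon |A|\le m,\ \varepsilon_n=\pm1\},
\]
and $\XB$ is \emph{bidemocratic} if $\varphi[\XB](m)\,\varphi[\XB^*](m)\lesssim m$. The reverse inequality always holds.

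Quasi-greedy bases are truncation quasi-greedy \cite[Lemma 2.2]{DKKT}. So are bidemocratic bases, because $|A|\min_{n\in A}|\xx_n^*(f)|\le\varphi[\XB^*](|A|)\norm{f}$. In turn, truncation quasi-greedy bases are nearly unconditional \cite[Section 3]{AABBL}. We will use the following standard facts.

\begin{lemma}\label{lem:basic}
Let $\XB$ be a nearly unconditional basis of $\XX$.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item\label{it:N} For each $0<\tau<1$ there is $C_\tau$ such that $\norm{\Ind_{\varepsilon,A}}\le C_\tau\norm{f}$ for all signs $\varepsilon$, whenever $\norm{\Ft(f)}_\infty\le1$ and $|\xx_n^*(f)|\ge\tau$ on $A$.
\item\label{it:T} If $\XB$ is truncation quasi-greedy, then $\lambda\norm{\Ind_{\varepsilon,A}}\lesssim\norm{f}$ for all signs $\varepsilon$, whenever $|\xx_n^*(f)|\ge\lambda>0$ on $A$.
\item\label{it:W} If $\XX$ has nontrivial type, then $\XB$ is weakly null.
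\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{it:N}, the vector $\tau\Ind_{\varepsilon,A}$ is a convex combination of vectors $S_E(f)-S_{A\setminus E}(f)$ with $E\subseteq A$. So $C_\tau=2\phi(\tau)/\tau$ works. In particular,
\begin{equation}\label{eq:ucc}
\norm{\Ind_{\varepsilon,A}}\lesssim\norm{\Ind_{\varepsilon',E}},\qquad A\subseteq E,
\end{equation}
for all signs $\varepsilon$ and $\varepsilon'$. To get \ref{it:T}, apply \eqref{eq:ucc} with $\varepsilon'=\varepsilon(f)$ and the greedy set $E=\{n\colon|\xx_n^*(f)|\ge\lambda\}$. If $\XX$ has type $p>1$, averaging \eqref{eq:ucc} over $\varepsilon'$ with $E=A$ gives $\norm{\Ind_{\varepsilon,A}}\lesssim|A|^{1/p}$, which implies \ref{it:W}.
\end{proof}

\section{Which Banach spaces have a truncation quasi-greedy basis?}\label{sec:exist}\noindent
We will see that the existence of a bidemocratic basis is decided by a single pair of sequences, which need not be complete or span a complemented subspace.

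\begin{definition}
A function $\varphi\colon\NN\to(0,\infty)$ is \emph{admissible} if both $\varphi$ and $\psi(m):=m/\varphi(m)$ are nondecreasing and unbounded. A \emph{$\varphi$-pair} in $\XX$ is a sequence $(u_n,u_n^*)_{n=1}^\infty$ in $\XX\times\XX^*$ such that $u_n^*(u_n)=1$ for all $n$ and
\begin{equation}\label{eq:pair}
\Big\Vert\sum_{n\in A}\varepsilon_nu_n\Big\Vert\lesssim\varphi(|A|),\qquad
\Big\Vert\sum_{n\in A}\varepsilon_nu_n^*\Big\Vert\lesssim\psi(|A|)
\end{equation}
for all signs $\var\varepsilon$ and all finite sets $A$ with $|A|\le\min A$.
\end{definition}

The next lemma uses the argument by which democratic subsequences are extracted in \cite{DKK}.

\begin{lemma}\label{lem:sub}
Every $\varphi$-pair has a subsequence that satisfies \eqref{eq:pair} for all finite sets $A$. Both components of this subsequence are weakly null.
\end{lemma}

\begin{proof}
Put $\theta=\min\{\varphi,\psi\}$ and choose an increasing sequence $(n_k)$ with $\theta(n_k)>k$. Let $A\subseteq\{n_k\colon k\in\NN\}$ have $m$ elements. Fewer than $\theta(m)$ of them are smaller than $m$, and \eqref{eq:pair} applies to the remaining ones. Since $(u_n)$ and $(u_n^*)$ are bounded, the first assertion follows. The second holds because $\varphi(m)$ and $\psi(m)$ are $o(m)$.
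\end{proof}

\begin{theorem}\label{thm:pair}
Let $\varphi$ be admissible. A separable Banach space $\XX$ has a bidemocratic Markushevich basis with fundamental function equivalent to $\varphi$ if and only if it contains a $\varphi$-pair.
\end{theorem}

\begin{proof}
Such a basis and its dual basis form a $\varphi$-pair. Conversely, let $(u_n,u_n^*)$ be as in the conclusion of Lemma~\ref{lem:sub}.

Consider a finite biorthogonal system, and let $P$ be the projection associated with it. Then $Pu_n\to0$ and $P^*u_n^*\to0$ in norm. So, for large $n$, the pair
\[
\tilde u_n=\frac{u_n-Pu_n}{u_n^*(u_n-Pu_n)},\qquad \tilde u_n^*=u_n^*-P^*u_n^*
\]
extends the system and is as close to $(u_n,u_n^*)$ as we wish. We call it a \emph{fresh pair}. Throughout the construction we choose fresh pairs with distinct indices and with summable distances to the original pairs. They therefore satisfy \eqref{eq:pair} for all finite sets. Let $D$ bound their norms.

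Fix a dense sequence $(z_j)$ in $\XX$, a sequence $(z_j^*)$ in $\XX^*$ that separates points, and integers $(N_k)$ with
\begin{equation}\label{eq:lac}
\varphi(N_{k+1})\ge2\varphi(N_k),\qquad \psi(N_{k+1})\ge2\psi(N_k).
\end{equation}
Starting from the empty system, we treat $z_1,z_1^*,z_2,z_2^*,\dots$ in turn. If the element at hand already lies in the span of the vectors (or functionals) constructed so far, we do nothing. Otherwise we take three steps.

First, we adjoin a pair $(x,x^*)$ to the system, keeping it biorthogonal, with $x=z_j-Pz_j$ or with $x^*=z_j^*-P^*z_j^*$, as the case may be.

Second, we reduce the norms, as in \cite{OP}. If a new pair $(x,x^*)$ satisfies $t:=\max\{\norm{x},\norm{x^*}\}>3D$, we adjoin a fresh pair $(\tilde u,\tilde u^*)$ and replace the two pairs by
\[
\Big(\frac{x+\tilde u}{\sqrt2},\frac{x^*+\tilde u^*}{\sqrt2}\Big),\qquad
\Big(\frac{x-\tilde u}{\sqrt2},\frac{x^*-\tilde u^*}{\sqrt2}\Big).
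\]
The replacement preserves biorthogonality and both spans, and the new norms are at most $0.95\,t$. After finitely many repetitions, all new pairs have norms at most $3D$. We label these pairs $(x_k,x_k^*)$, using the first values of $k$ not used before.

Third, for each of these $k$ we adjoin $N_k$ fresh pairs, indexed by a set $\sigma_k$, and put
\[
v_k=\frac1{\varphi(N_k)}\sum_{n\in\sigma_k}\tilde u_n,\qquad v_k^*=\frac1{\psi(N_k)}\sum_{n\in\sigma_k}\tilde u_n^*.
\]
We replace $(x_k,x_k^*)$ and these $N_k$ pairs by
\[
\yy_n=\tilde u_n+\frac{x_k-v_k}{\psi(N_k)},\qquad \yy_n^*=\tilde u_n^*+\frac{x_k^*-v_k^*}{\varphi(N_k)},\qquad n\in\sigma_k.
\]
For $n,l\in\sigma_k$ we have $\yy_n^*(\yy_l)=\delta_{n,l}-1/N_k+1/N_k=\delta_{n,l}$, so the system is still biorthogonal. Moreover,
\[
\sum_{n\in\sigma_k}\yy_n=\varphi(N_k)x_k,\qquad \sum_{n\in\sigma_k}\yy_n^*=\psi(N_k)x_k^*.
\]
Hence the element being treated now lies in the corresponding span.

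The process yields a biorthogonal system $(\yy_n,\yy_n^*)$ that is complete and total. The sequences $(x_k)$, $(v_k)$, $(x_k^*)$ and $(v_k^*)$ are bounded. So, if $|A|=m$, \eqref{eq:pair} and \eqref{eq:lac} give
\[
\Big\Vert\sum_{n\in A}\varepsilon_n\yy_n\Big\Vert
\lesssim\varphi(m)+\sum_{N_k\le m}\varphi(N_k)+\sum_{N_k>m}\frac{m}{\psi(N_k)}\le5\varphi(m).
\]
Exchanging $\varphi$ and $\psi$ gives $\norm{\sum_{n\in A}\varepsilon_n\yy_n^*}\lesssim\psi(m)$.
\end{proof}

\begin{theorem}\label{thm:type}
For a separable Banach space $\XX$ of nontrivial type, the following are equivalent.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item\label{it:1} $\XX$ has a truncation quasi-greedy basis.
\item\label{it:2} Some complemented subspace of $\XX$ has a truncation quasi-greedy basis.
\item\label{it:3} $\XX$ contains a $\varphi$-pair for some admissible $\varphi$.
\item\label{it:4} $\XX$ has a bidemocratic Markushevich basis.
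\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pair}, only the implication from \ref{it:2} to \ref{it:3} needs proof. A truncation quasi-greedy basis of a complemented subspace $\YY$ is weakly null by Lemma~\ref{lem:basic}\ref{it:W}. So it has a subsequence $(u_n)$ that generates a spreading model with a $1$-suppression unconditional basis $(e_j)$. Let $(u_n^*)$ be the corresponding coordinate functionals and put $\varphi(m)=\norm{e_1+\dots+e_m}$. We may assume that
\[
\Big\Vert\sum_{n\in A}\varepsilon_nu_n\Big\Vert\approx\varphi(|A|),\qquad |A|\le\min A.
\]
The function $\varphi$ is nondecreasing. Averaging over the $m$-element subsets of $\{1,\dots,m+1\}$ gives $m\varphi(m+1)\le(m+1)\varphi(m)$, so $\psi$ is nondecreasing too. The spreading model inherits from $\XX$ some type $p>1$ and some cotype $q<\infty$. Therefore
\[
m^{1/q}\lesssim\varphi(m)\lesssim(m/j)^{1/p}\varphi(j),\qquad j\le m,
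\]
and $\varphi$ is admissible.

Let $f\in\YY$ and $m=|A|\le\min A$. By Lemma~\ref{lem:basic}\ref{it:T}, the $j$th largest of the numbers $|u_n^*(f)|$, $n\in A$, is at most a constant times $\norm{f}/\varphi(j)$. Hence
\[
\sum_{n\in A}|u_n^*(f)|\lesssim\frac{\norm{f}}{\varphi(m)}\sum_{j=1}^m\Big(\frac mj\Big)^{1/p}\lesssim\psi(m)\norm{f}.
\]
Composing the functionals with a projection onto $\YY$ gives a $\varphi$-pair in $\XX$.
\end{proof}

\begin{corollary}
The following spaces have a bidemocratic Markushevich basis: every subspace of $\ell_p$, $1<p<\infty$; every subspace of $L_p[0,1]$, $2\le p<\infty$; and $\XX\oplus\ell_2$ for every separable $\XX$.
\end{corollary}

\begin{proof}
Each of them contains a complemented copy of $\ell_r$ for some $1<r<\infty$, by the theorems of Pe{\l}czy\'nski and Kadec--Pe{\l}czy\'nski in the first two cases (see \cite{AK}). Apply Theorem~\ref{thm:pair} with $\varphi(m)=m^{1/r}$.
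\end{proof}

\begin{remark}
The assumption on the type in Theorem~\ref{thm:type} cannot be dropped. The space $L_1$ has a quasi-greedy basis \cite{DKK}, and all its truncation quasi-greedy bases have fundamental function of order $m$ (see \cite[Section 5]{AABBL}). A bidemocratic basis with this fundamental function would be equivalent to the unit vector system of $\ell_1$.
\end{remark}

\section{Nearly unconditional bases in twisted Hilbert spaces}\label{sec:twisted}\noindent
Let $\Gamma$ be the union of disjoint nonempty finite sets $\Gamma_n$, $n\ge0$, which we call \emph{rows}. Write $c_{00}=c_{00}(\Gamma)$. For a set $N$ of indices, let $P_N$ be the restriction to $\bigcup_{n\in N}\Gamma_n$. By a \emph{twisting} we mean a homogeneous map $\Omega\colon c_{00}\to c_{00}$ such that $\Omega(a)$ vanishes on every row on which $a$ vanishes and, uniformly in $a$, $b$ and $N$,
\begin{align}
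\norm{\Omega(a+b)-\Omega(a)-\Omega(b)}_2&\lesssim\norm{a}_2+\norm{b}_2,\label{eq:ql}\\
\norm{\Omega(P_Na)-P_N\Omega(a)}_2&\lesssim\norm{a}_2.\label{eq:rows}
\end{align}
Let $\XX_\Omega$ be the completion of $c_{00}\times c_{00}$ under the quasi-norm
\[
[(w,a)]=\norm{w-\Omega(a)}_2+\norm{a}_2.
\]
The closure $\KK$ of $c_{00}\times\{0\}$ is a copy of $\ell_2(\Gamma)$, and $Q(w,a)=a$ extends to an operator from $\XX_\Omega$ onto $\ell_2(\Gamma)$ with kernel $\KK$ \cite{KP}. A quasi-Banach space with a Hilbertian subspace and a Hilbertian quotient by it is isomorphic to a Banach space \cite{Kal78}, called a \emph{twisted Hilbert space}, and this space is superreflexive \cite{ELP}. In particular it has nontrivial type. We fix a norm $\norm{\cdot}$ equivalent to $[\cdot]$.

By \eqref{eq:rows}, the maps $(w,a)\mapsto(P_Nw,P_Na)$ are uniformly bounded. So the rows define an unconditional finite-dimensional decomposition of $\XX_\Omega$. By reflexivity, a bounded sequence whose supports eventually avoid each row is weakly null.

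A \emph{block sequence} will be a sequence $(a_k)$ in $c_{00}$ with $\norm{a_k}_2=1$ whose terms are supported on successive intervals of rows. Given one, a vector $c\in\RR^m$ and a set $A=\{k_1<\dots<k_m\}$, put
\[
\nabla(c,A)=\Omega\Big(\sum_{l=1}^mc_la_{k_l}\Big)-\sum_{l=1}^mc_l\,\Omega(a_{k_l}).
\]
We write $\nabla(A)$ when $c=(1,\dots,1)$.

\begin{definition}
A twisting is \emph{pervasive} if every block sequence has a subsequence $(h_k)$ for which there are block sequences $(a_k)$ and $(b_k)$ such that $\inf_k|\langle h_k,b_k\rangle|>0$ and, with $\nabla$ computed from $(a_k)$,
\begin{equation}\label{eq:perv}
\Big\Vert\nabla(A)-\frac{\log|A|}2\sum_{k\in A}b_k\Big\Vert_2\lesssim|A|^{1/2}
\end{equation}
for all nonempty finite sets $A$.
\end{definition}

In the next two results, $\Omega$ is a pervasive twisting, $\Pi$ is a bounded projection from $\XX_\Omega$ onto a subspace $\YY$, and $\YB=(\yy_n)$ is a nearly unconditional basis of $\YY$. We extend each $\yy_n^*$ to $\XX_\Omega$ by composing it with $\Pi$. Then $(\yy_n^*)$ is weak$^*$ null, and $(\yy_n)$ is weakly null by Lemma~\ref{lem:basic}\ref{it:W}.

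\begin{lemma}\label{lem:blind}
$\lim_n\norm{\yy_n^*|_\KK}=0$.
\end{lemma}

\begin{proof}
Suppose not. The restrictions $\yy_n^*|_\KK$ form a weakly null sequence in $\ell_2(\Gamma)$. Along a subsequence they are bounded away from zero and, once normalized, they are a norm-null perturbation of a block sequence. By pervasiveness, there are $\delta>0$, a subsequence $(n_k)$ and block sequences $(a_k)$ and $(b_k)$ satisfying \eqref{eq:perv} such that
\[
|\yy_{n_k}^*(\beta_k)|\ge\delta,\qquad\text{where }\beta_k=(b_k,0).
\]
Put $z_k=(\Omega(a_k),a_k)$. The sequences $(\beta_k)$ and $(z_k)$ are bounded and weakly null, so their coefficient sequences are weakly null in $c_0$. By a gliding hump argument we may assume that
\[
D:=\sup_n\sum_k\big(|\yy_n^*(\beta_k)|+|\yy_n^*(z_k)|\big)<\infty,\qquad
\sup_k\sum_{l\ne k}|\yy_{n_k}^*(\beta_l)|\le\frac\delta4.
\]
We may also assume that, for all large $m$,
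\begin{equation}\label{eq:lower}
\Big\Vert\sum_{k=1}^m\yy_{n_k}\Big\Vert\gtrsim\sqrt m.
\end{equation}
Indeed, along a further subsequence, either $(Q\yy_{n_k})$ is a semi-normalized weakly null sequence in $\ell_2(\Gamma)$, or $(\yy_{n_k})$ is a summable perturbation of a semi-normalized weakly null sequence in $\KK$. Such a sequence in a Hilbert space has a subsequence equivalent to the unit vector system of $\ell_2$.

Take $m$ so large that $L:=\frac12\log m\ge4D/\delta$, and put
\[
f=\sum_{k=1}^m\big(\beta_k+L^{-1}z_k\big).
\]
By \eqref{eq:perv}, $[Lf]\lesssim\sqrt m$. All the coefficients of $\Pi f$ have modulus at most $D$, and $|\yy_{n_k}^*(f)|\ge\delta/2$ for $k\le m$. Lemma~\ref{lem:basic}\ref{it:N}, applied to $\Pi f/D$, gives
\[
\Big\Vert\sum_{k=1}^m\yy_{n_k}\Big\Vert\lesssim\norm{f}\lesssim\frac{\sqrt m}{\log m}.
\]
This contradicts \eqref{eq:lower}.
\end{proof}

Consequently, adding a far-out vector of $\KK$ may change the norm of a vector a great deal while hardly changing its coefficients.

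\begin{proposition}\label{prop:lift}
There are a subsequence $(\yy_{n_k})$, a block sequence $(a_k)$ and constants $\kappa,C>0$ with the following property. Fix $c\in\RR^m$. For $A=\{k_1<\dots<k_m\}$ put $y_A=\sum_lc_l\,\yy_{n_{k_l}}$. Then there are $g_A\in\YY$ with $\norm{g_A}\le C\norm{c}_2$ such that, as $\min A\to\infty$,
\[
\norm{\Ft(g_A-y_A)}_\infty=o(1),\qquad
\norm{y_A}\ge\kappa\norm{\nabla(c,A)}_2-C\norm{c}_2-o(1).
\]
\end{proposition}

\begin{proof}
Since $\yy_n^*(\yy_n)=1$, Lemma~\ref{lem:blind} shows that the distance from $\yy_n$ to $\KK$ is eventually bounded away from zero. Hence so is $\norm{Q\yy_n}_2$. By a gliding hump argument there are a subsequence, a number $t>0$ and vectors $z_k=(w_k,a_k)$, supported on successive finite intervals of rows, such that $\norm{a_k}_2=1$ and $\norm{\yy_{n_k}-tz_k}\to0$. The vectors $\Omega(a_k)-w_k$ are bounded in $\ell_2(\Gamma)$ and have disjoint supports.

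Put $a=\sum_lc_la_{k_l}$, $f_A=(\Omega(a),a)$ and $z_A=\sum_lc_lz_{k_l}$. Then $[f_A]=\norm{c}_2$, $\norm{y_A-tz_A}=o(1)$, and
\[
f_A-z_A=\Big(\nabla(c,A)+\sum_{l=1}^mc_l\big(\Omega(a_{k_l})-w_{k_l}\big),\,0\Big)\in\KK.
\]
The sum on the right has norm at most a constant times $\norm{c}_2$. This gives the lower estimate for $\norm{y_A}$.

As $c$ is fixed, $f_A-z_A$ stays bounded, and it tends weakly to zero as $\min A\to\infty$. By Lemma~\ref{lem:blind}, $\Ft\circ\Pi$ is compact from $\KK$ into $c_0$. Therefore $\norm{\Ft(\Pi(f_A-z_A))}_\infty\to0$, and we may take $g_A=t\,\Pi f_A$.
\end{proof}

The Kalton--Peck space $Z_2$ is the space $\XX_\Omega$ obtained when the rows are singletons and $\Omega(a)=a\log(\norm{a}_2/|a|)$ \cite{KP}. It has a Schauder basis, and it contains $\ell_2$. Nevertheless, no basis of the whole space has even the weakest of the three properties under study.

\begin{theorem}\label{thm:KP}
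Neither $Z_2$ nor any of its complemented subspaces has a nearly unconditional basis.
\end{theorem}

\begin{proof}
Every block sequence satisfies $\nabla(A)=\frac12\log|A|\sum_{k\in A}a_k$, so the twisting is pervasive. Suppose such a basis exists, and apply Proposition~\ref{prop:lift} with $c=(1,\dots,1)\in\RR^m$. If $\min A$ is large, the coefficients of $g_A/2$ are at most $1$ in modulus, and at least $1/4$ on the support of $y_A$. By Lemma~\ref{lem:basic}\ref{it:N}, $\norm{y_A}\lesssim\sqrt m$. But $\norm{y_A}\ge\frac\kappa2\sqrt m\log m-C\sqrt m-1$, which is impossible for large $m$.
\end{proof}

\section{Existence of a bidemocratic basis in a space without quasi-greedy bases}\label{sec:main}\noindent
We need a pervasive twisting that is bounded on the signed sums of one sequence, yet unbounded on every block sequence. Let $(d_n)_{n\ge0}$ be positive integers, to be fixed in Lemma~\ref{lem:bidem}, and put
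\[
\Gamma=\{(n,i,j)\colon 0\le i\le n,\ 1\le j\le d_n\}.
\]
The row $\Gamma_n$ consists of the triples with first entry $n$, and the \emph{column} $\Lambda_i$ of those with second entry $i$. For $\gamma=(n,i,j)$ let $\gamma^+=(n,i+1,j)$. Define the shift $B$ by $(Ba)(\gamma)=a(\gamma^+)$, where $a(\gamma^+)=0$ if $\gamma^+\notin\Gamma$. It is a contraction on $\ell_2(\Gamma)$, it commutes with every $P_N$, and it annihilates the vectors supported on $\Lambda_0$.

Let $a\in c_{00}$ and $\gamma\in\supp a$. Let $\rho_a(\gamma)$ be the $\ell_2$-norm of $a$ on the row of $\gamma$. List the points of $\supp a$ in the column of $\gamma$ in nonincreasing order of $|a|$, breaking ties lexicographically, and let $r_a(\gamma)$ be the position of $\gamma$ in this list. Put
\[
\mu_a(\gamma)=\max\big\{\rho_a(\gamma),\ |a(\gamma)|\sqrt{r_a(\gamma)}\big\}.
\]
Thus $|a|\le\rho_a\le\mu_a\le\norm{a}_2$ on $\supp a$. Define
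\begin{equation}\label{eq:omega}
\Omega(a)=a\log\frac{\norm{a}_2}{\mu_a}+B\Big(a\log\frac{\mu_a}{\rho_a}\Big),
\end{equation}
where the products are zero off $\supp a$. We will repeatedly use the inequalities
\begin{equation}\label{eq:elem}
x\log\frac yx\le\frac ye\quad(0<x\le y),\qquad\qquad\sum_{r=1}^m\log^2\frac mr\le2m.
\end{equation}

\begin{lemma}\label{lem:twist}
The map $\Omega$ is a twisting. It vanishes on every vector supported on a single row, and $\norm{\Omega(a)}_\infty\le\norm{a}_2$ for all $a$.
\end{lemma}

\begin{proof}
If $a$ is supported on one row, then $\rho_a=\mu_a=\norm{a}_2$. The uniform bound follows from \eqref{eq:elem}. Homogeneity and the condition on supports are clear.

Let $|a|\le|b|$. We claim that $\norm{a\log\nu}_2\lesssim\norm{b}_2$ when $\nu$ is any of
\[
\norm{b}_2/\norm{a}_2,\qquad\rho_b/\rho_a,\qquad|b|/|a|,\qquad r_b/r_a.
\]
For the first three, apply \eqref{eq:elem} to the whole vector, to each row and to each coordinate, respectively. For the last one we may work in a single column. Let $b^*$ be the nonincreasing rearrangement of $|b|$ there. We have $|a(\gamma)|\le b^*_{r_a(\gamma)}$ and $|a(\gamma)|\le b^*_{r_b(\gamma)}$. For $k\ge0$, let $E_k$ be the set of $\gamma$ for which the larger of the two ranks, divided by the smaller one $s(\gamma)$, lies in $[2^k,2^{k+1})$. The function $s$ takes each value at most twice, so
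\[
\sum_{\gamma\in E_k}|a(\gamma)|^2\le\sum_{\gamma\in E_k}\big(b^*_{2^ks(\gamma)}\big)^2\le2^{1-k}\norm{b^*}_2^2.
\]
Since $|\log(r_b/r_a)|\le k+1$ on $E_k$, the claim follows. It holds for $\nu=\mu_b/\mu_a$ too, because
\[
\Big|\log\frac{\mu_b}{\mu_a}\Big|\le\log\frac{\rho_b}{\rho_a}+\log\frac{|b|}{|a|}+\frac12\Big|\log\frac{r_b}{r_a}\Big|.
\]
Therefore the linear map $L_b(a)=a\log(\norm{b}_2/\mu_b)+B(a\log(\mu_b/\rho_b))$ satisfies
\[
\norm{\Omega(a)-L_b(a)}_2\lesssim\norm{b}_2,\qquad|a|\le|b|.
\]
Applying this to $a_1$, $a_2$ and $a_1+a_2$ with $b=|a_1|+|a_2|$ gives \eqref{eq:ql}. Since $L_a(P_Na)=P_N\Omega(a)$, it also gives \eqref{eq:rows}.
\end{proof}

From now on $\XX=\XX_\Omega$. Call a block sequence $(a_k)$ \emph{diffuse} if $\lim_k\norm{a_k|_{\Lambda_i}}_\infty=0$ for every $i$. On such sequences $\Omega$ behaves like the Kalton--Peck map.

\begin{lemma}\label{lem:diffuse}
Every diffuse block sequence has a subsequence $(a_k)$ such that, for all nonempty finite sets $A$,
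\[
\Big\Vert\nabla(A)-\frac{\log|A|}2\sum_{k\in A}a_k\Big\Vert_2\le2.
\]
\end{lemma}

\begin{proof}
We choose the terms recursively. Suppose that the supports of $a_1,\dots,a_{k-1}$ have $N_k\ge1$ points in total. They meet at most $N_k$ columns, which we call old. Choose $a_k$ so that, on the old columns, $|a_k|$ is smaller than $2^{-k}N_k^{-2}$ and smaller than the modulus of every nonzero entry of $a_1,\dots,a_{k-1}$.

Let $a=\sum_{k\in A}a_k$ and $k\in A$. On $\supp a_k$ we have $\rho_a=\rho_{a_k}$. Moreover, $r_{a_k}\le r_a\le r_{a_k}+N_k$ on the columns that were old at step $k$, and $r_a=r_{a_k}$ on the others. So $\log(\mu_a/\mu_{a_k})$ lies between $0$ and $N_k/(2r_{a_k})$ on the former and vanishes on the latter. Hence $\xi_k:=a_k\log(\mu_a/\mu_{a_k})$ satisfies $\norm{\xi_k}_2\le2^{-k}$. Finally, by \eqref{eq:omega},
\[
\nabla(A)=\frac{\log|A|}2\,a-(I-B)\sum_{k\in A}\xi_k.\qedhere
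\]
\end{proof}

The next lemma explains the role of the shift: each column, including $\Lambda_0$, is reached from the following one.

\begin{lemma}\label{lem:perv}
The twisting $\Omega$ is pervasive.
\end{lemma}

\begin{proof}
Let $(h_k)$ be a block sequence. If it is diffuse, use Lemma~\ref{lem:diffuse} and take $a_k=b_k=h_k$ along the subsequence. Otherwise, after passing to a subsequence, there are $i\ge0$, $\delta>0$ and $\gamma_k\in\Lambda_i$ such that $|h_k(\gamma_k)|\ge\delta$ and $\gamma_k^+\in\Gamma$. Let $b_k$ and $a_k$ be the unit vectors at $\gamma_k$ and $\gamma_k^+$, respectively. Then $\Omega(a_k)=0$ and $Ba_k=b_k$.

If $a=\sum_{k\in A}a_k$ and $|A|=m$, then on $\supp a$ we have $\rho_a=1$ and $\mu_a=\sqrt{r_a}$, and $r_a$ takes each of the values $1,\dots,m$ once. Thus
\[
\nabla(A)=\frac{\log m}2\,Ba+\frac12(I-B)\Big(a\log\frac m{r_a}\Big).
\]
By \eqref{eq:elem}, the last term has norm at most $\sqrt{2m}$.
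\end{proof}

\begin{lemma}\label{lem:singular}
For every block sequence $(a_k)$ there is $\eta>0$ with the following property. For every large $m$ there is $c\in(0,1]^m$ such that
\[
\norm{\nabla(c,A)}_2\ge\eta\,\norm{c}_2\log\log m
\]
for some $m$-element sets $A$ with $\min A$ arbitrarily large.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. If $(a_k)$ is diffuse, Lemma~\ref{lem:diffuse} gives the result with $c=(1,\dots,1)$. Two cases remain.

\emph{Case 1: $\norm{a_k|_{\Lambda_{i+1}}}_\infty$ does not tend to zero for some $i\ge0$.} We may assume that there are $\delta>0$ and $\gamma_k\in\Lambda_i$ with $|a_k(\gamma_k^+)|\ge\delta$. Let $c=(1,\dots,1)$, $|A|=m$ and $a=\sum_{k\in A}a_k$. We estimate $\nabla(A)$ on the set $E=\{\gamma_k\colon k\in A\}$.

Since $|a|\le1$ and $\mu_a\ge|a|\sqrt{r_a}$, the first term of \eqref{eq:omega} has modulus at most
\[
1+\tfrac12\log^+\big(m/r_a(\gamma_k)\big)
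\]
at each $\gamma_k\in\supp a$. These ranks are distinct, so the first term has norm at most $2\sqrt m$ on $E$. The ranks $r_a(\gamma_k^+)$ are also distinct, so at least half of them are at least $m/2$. For those $k$, since $\rho_a\le1$, the second term of \eqref{eq:omega} has modulus at least $\delta\log(\delta\sqrt{m/2})$ at $\gamma_k$. By Lemma~\ref{lem:twist}, $\sum_{k\in A}\Omega(a_k)$ has norm at most $\sqrt m$ on $E$. Hence, for large $m$,
\[
\norm{\nabla(A)}_2\ge\delta\sqrt{m/2}\,\log\big(\delta\sqrt{m/2}\big)-3\sqrt m,
\]
which is more than we need.

\emph{Case 2: $\norm{a_k|_{\Lambda_i}}_\infty\to0$ for every $i\ge1$, but not for $i=0$.} We may assume that there are $0<\delta\le1$ and $\gamma_k\in\Lambda_0$ with $|a_k(\gamma_k)|\ge\delta$. Let $p^{(k)}$ be the nonincreasing rearrangement of $|a_k|$ on $\Lambda_0$. Since $p^{(k)}_r\le r^{-1/2}$, we may also assume that $p^{(k)}$ converges uniformly to a sequence $p$, and then $\norm{p}_2\le1$.

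Put $c_l=l^{-1/2}$ for $l\le m$. Let $A=\{k_1<\dots<k_m\}$, with $k_1$ so large that $\norm{p^{(k)}-p}_\infty\le\delta/(2\sqrt m)$ for all $k\ge k_1$. Put $a=\sum_lc_la_{k_l}$, so that $\norm{a}_2=\norm{c}_2$. Fix $l$ and write $\gamma=\gamma_{k_l}$. Then $\delta c_l\le|a(\gamma)|\le\rho_a(\gamma)\le c_l$, and
\begin{align*}
r_a(\gamma)&\le\big|\{(s,r)\colon c_sp^{(k_s)}_r\ge\delta c_l\}\big|
\le\big|\{(s,r)\colon c_sp_r\ge\delta c_l/2\}\big|\\
&\le\sum_r\frac{4lp_r^2}{\delta^2}\le\frac{4l}{\delta^2}.
\end{align*}
So $\mu_a(\gamma)\le2/\delta$. For large $m$, the first term of \eqref{eq:omega} therefore has modulus at least $\delta c_l\log(\delta\norm{c}_2/2)$ at $\gamma$. The second term has modulus at most $|a(\gamma^+)|\log(\norm{c}_2/|a(\gamma^+)|)$, which tends to zero as $k_1\to\infty$. By Lemma~\ref{lem:twist}, $\sum_sc_s\Omega(a_{k_s})$ has modulus at most $c_l$ at $\gamma$. Summing the squares over $l$, we obtain for all large $k_1$
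\[
\norm{\nabla(c,A)}_2\ge\norm{c}_2\Big(\delta\log\frac{\delta\norm{c}_2}2-2\Big).
\]
Since $\norm{c}_2^2\ge\log m$, the proof is complete.
\end{proof}

So far the numbers $d_n$ have been arbitrary. If they grow fast enough, the vectors in $\Lambda_0$ leave room to run the construction of Theorem~\ref{thm:pair} with bounded partial sums.

\begin{lemma}\label{lem:bidem}
The sequence $(d_n)$ can be chosen so that $\XX$ has a bidemocratic Schauder basis with fundamental function equivalent to $\sqrt m$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the standard inner product on $c_{00}\times c_{00}$, and let $\XX_n$ be the space of pairs supported on $\Gamma_n$. By Lemma~\ref{lem:twist}, the spaces $\XX_n\oplus\XX_{n+1}$ are uniformly complemented, and on them $\norm{\cdot}$ is uniformly equivalent to the Euclidean norm. In particular, if $x\in\XX_n$ has Euclidean norm one, then $x$ and the functional $\langle\cdot,x\rangle$ have norms bounded by a constant.

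For $\gamma\in\Lambda_0$ put $u_\gamma=(0,e_\gamma)$, where $e_\gamma$ is the unit vector at $\gamma$. Let $A\subseteq\Lambda_0$ have $m$ elements and let $a=\sum_{\gamma\in A}\varepsilon_\gamma e_\gamma$. The second term of \eqref{eq:omega} vanishes, and $\sqrt{r_a}\le\mu_a\le\sqrt m$. So $\norm{\Omega(a)}_2\le\sqrt m$ by \eqref{eq:elem}. Using also the boundedness of $Q$, we get
\begin{equation}\label{eq:flat}
\Big\Vert\sum_{\gamma\in A}\varepsilon_\gamma u_\gamma\Big\Vert\lesssim\sqrt m,\qquad
\Big\Vert\sum_{\gamma\in A}\varepsilon_\gamma\langle\cdot,u_\gamma\rangle\Big\Vert\lesssim\sqrt m.
\end{equation}

We now define recursively $d_n$, orthogonal splittings $\XX_n=V_n\oplus W_n$, and consecutive intervals $J_0<J_1<\cdots$ that partition $\NN$. Start with $d_0=1$ and $W_0=\XX_0$. Given $W_n$, let $J_n$ have $\dim W_n$ elements, and pick an orthonormal basis $(x_k)_{k\in J_n}$ of $W_n$. Put $d_{n+1}=\sum_{k\in J_n}4^k$, and split $\Lambda_0\cap\Gamma_{n+1}$ into sets $\sigma_k$, $k\in J_n$, with $|\sigma_k|=4^k$. Let $V_{n+1}$ consist of the combinations of the $u_\gamma$, $\gamma\in\Lambda_0\cap\Gamma_{n+1}$, whose coefficients add up to zero on each $\sigma_k$. Let $W_{n+1}$ be its orthogonal complement in $\XX_{n+1}$.

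Put $v_k=2^{-k}\sum_{\gamma\in\sigma_k}u_\gamma$ and
\[
\yy_\gamma=u_\gamma+2^{-k}(x_k-v_k),\qquad\gamma\in\sigma_k.
\]
The vectors $\yy_\gamma$, $\gamma\in\Lambda_0\cap\Gamma_{n+1}$, form an orthonormal basis of $W_n\oplus V_{n+1}$. So all the $\yy_\gamma$ together span $c_{00}\times c_{00}$, and their biorthogonal functionals are $\langle\cdot,\yy_\gamma\rangle$. Order them row by row. Each partial sum projection is then the orthogonal projection onto a space $\XX_0\oplus\dots\oplus\XX_{n-1}\oplus F$ with $F\subseteq\XX_n\oplus\XX_{n+1}$. These projections are uniformly bounded on $\XX$, so $(\yy_\gamma)$ is a Schauder basis.

Finally, if $|A|=m$, then
\[
\sum_{\gamma\in A}\varepsilon_\gamma\yy_\gamma=\sum_{\gamma\in A}\varepsilon_\gamma u_\gamma+\sum_k\theta_k(x_k-v_k),
\]
where $\sum_k|\theta_k|\le\sum_k2^{-k}\min\{m,4^k\}\le4\sqrt m$. By \eqref{eq:flat}, both this vector and the functional it defines have norm at most a constant times $\sqrt m$.
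\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a twisted Hilbert space $\XX$ with the following properties.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item\label{it:a} $\XX$ has a bidemocratic, hence truncation quasi-greedy, Schauder basis with fundamental function equivalent to $\sqrt m$.
\item\label{it:b} Every nearly unconditional basis of $\XX$, or of a complemented subspace of $\XX$, satisfies $\norm{\GG_m}\gtrsim\log\log m$ for large $m$.
\end{enumerate}
In particular, neither $\XX$ nor any of its complemented subspaces has a quasi-greedy basis.
\end{theorem}

\begin{proof}
Take $\Omega$ as in \eqref{eq:omega} and $(d_n)$ as in Lemma~\ref{lem:bidem}. This gives \ref{it:a}.

Let $\YB$ be a nearly unconditional basis of a complemented subspace. By Lemma~\ref{lem:perv}, Proposition~\ref{prop:lift} applies. Apply Lemma~\ref{lem:singular} to the block sequence it provides. Fix a large $m$ and the corresponding $c\in(0,1]^m$, and let $\min A\to\infty$ along the sets given by that lemma. Since $\norm{\Ft(g_A-y_A)}_\infty\to0$ and $\min_lc_l>0$, the support $E$ of $y_A$ is eventually a greedy set of $g_A$, and $\norm{S_E(g_A)-y_A}\to0$. Therefore
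\[
C\norm{c}_2\norm{\GG_m}\ge\norm{S_E(g_A)}\ge\norm{c}_2(\kappa\eta\log\log m-C)-o(1).
\]
The constants $C$, $\kappa$ and $\eta$ do not depend on $m$, so \ref{it:b} follows. The last assertion holds because quasi-greedy bases are nearly unconditional.
\end{proof}

\section{Concluding remarks on the efficiency of the TGA}\noindent
Let $\XX$ be the space of Theorem~\ref{thm:main}. By Wojtaszczyk's theorem, for every basis of $\XX$ there is a vector on which the TGA diverges. Even so, the algorithm can be close to optimal in $\XX$. Let $\bm L_m$ be the $m$th Lebesgue constant of a basis, that is, the worst ratio between the error of the TGA after $m$ steps and the error of best $m$-term approximation. Democratic truncation quasi-greedy bases of Banach spaces satisfy $\bm L_m\lesssim\log m$ (see \cite[Sections 3 and 5]{AABBL} and \cite{AAB1}), and every basis satisfies $\norm{\GG_m}\le1+\bm L_m$. So the basis of Lemma~\ref{lem:bidem} satisfies
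\[
\log\log m\lesssim\bm L_m\lesssim\log m
\]
for large $m$, and the lower estimate holds for every nearly unconditional basis of $\XX$.

The space $\XX$ contains a $\varphi$-pair with $\varphi(m)=\sqrt m$. Hence Theorem~\ref{thm:pair} becomes false if the basis is also required to be quasi-greedy, even for superreflexive spaces with a Schauder basis. By contrast, $\XX\oplus\ell_2$ has a quasi-greedy basis by the theorem from \cite{DKK} quoted in the introduction.

We do not know whether a superreflexive space with a nearly unconditional basis must have a truncation quasi-greedy one. By Theorem~\ref{thm:type}, this amounts to asking whether it must contain a $\varphi$-pair.

\end{document}
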